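\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{The}{Theorem}[section]
\newtheorem{Lem}[The]{Lemma}
\newtheorem{Cor}[The]{Corollary}
\newtheorem{Pro}[The]{Proposition}
\theoremstyle{definition}
\newtheorem{Rem}[The]{Remark}
\newtheorem{Defi}[The]{Definition}
\def\R{\mathbb R}
\def\m{\mathfrak m}
\def\p{\mathfrak p}
\def\OO{\mathcal O}
\DeclareMathOperator{\Sper}{Sper}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title{The Pierce--Birkhoff problem for singular real surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize the real algebraic surfaces with isolated singularities on which every continuous piecewise polynomial function is a finite supremum of finite infima of polynomials. It is enough to test functions whose degree is at most an explicit integer, and this gives an algorithm that decides the property. For rational singularities the criterion becomes a parity condition on finitely many cycles of the minimal resolution. In general the topology of a resolution does not determine the answer. Moreover, for every $k$ the property fails on a surface whose real locus is a $C^k$ manifold, which cannot happen for curves when $k\geq1$.
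\end{abstract}

\maketitle

\section{Introduction}

Let $X=\Spec A$ be an affine real algebraic variety, with real locus $X(\R)\subset\R^N$. A function $t:X(\R)\to\R$ is \emph{piecewise polynomial}, of degree at most $c$, if $X(\R)$ is covered by finitely many closed semialgebraic sets on each of which $t$ is a polynomial of degree at most $c$. It is \emph{sup-inf definable} if $t=\max_i\min_jf_{ij}$ for finitely many $f_{ij}\in A$. One says that $X$ is \emph{Pierce--Birkhoff} if every piecewise polynomial function is sup-inf definable. The name comes from the conjecture that affine spaces have this property (\cite{BP}, \cite{HI}), which Mah\'e proved for the plane \cite{Mah}.

Madden translated the problem into the language of the real spectrum and solved it for smooth curves \cite{Mad}. Marshall then treated singular curves: a curve is Pierce--Birkhoff exactly when distinct half-branches at a point have distinct half-tangents \cite{Mar}. Smooth surfaces are Pierce--Birkhoff by the work of Wagner \cite{Wa} and of Lucas, Madden, Schaub and Spivakovsky \cite{LMSS2}. To our knowledge, no criterion has been given for singular surfaces.

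The purpose of this paper is to give one for surfaces with isolated singularities, and in particular for all normal surfaces. A point of a curve is the center of finitely many orderings. A point of a surface can be the center of infinitely many, with arbitrarily many Puiseux pairs. At a smooth point they are controlled by Zariski's theory of valuation ideals (\cite{Za}, \cite{AJM}), but that theory is not available at a general singular point.

With an ordering $\alpha$ centered at a real point $o$, with maximal ideal $\m$, we associate a chain of ideals
\[\m=I_1\supset I_2\supset I_3\supset\cdots,\qquad \dim_\R A/I_j=j,\]
which sorts functions by their size at $\alpha$. The \emph{cell} $C_j(\alpha)$ is the set of orderings at which all elements of $A\setminus I_j$ have the same sign as at $\alpha$. The problem is to decide whether all these cells are connected. We also attach to $o$ the delta invariant $\delta_o$ of a general hyperplane section and a Jacobian exponent $M_o$ (see Definition \ref{inv}), and we put
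\[c_o=\max\{1,\ M_o(2\delta_o-1)\}.\]

\begin{The}\label{A}
Let $X$ be a real affine surface with isolated singularities, and let $c\geq1$ be an integer with $c\geq c_o$ for all real singular points $o$. The following are equivalent:
\begin{enumerate}
\item[(i)] $X$ is Pierce--Birkhoff.
\item[(ii)] Every piecewise polynomial function of degree at most $c$ is sup-inf definable.
\item[(iii)] For every $\alpha$ centered at a real singular point, the cell $C_{j+1}(\alpha)$ is connected whenever $\m^c\subset I_j$.
\end{enumerate}
If $X$ is defined over the real algebraic numbers, there is an algorithm that decides these conditions.
\end{The}

The proof follows the cells as $j$ grows. Each is obtained from the previous one by imposing signs on general elements of $I_j$, and we show that such an element has at most one zero on the cell when $j$ is large. If the semigroup of values is complicated, this comes from comparing the size of an Ap\'ery set with an intersection number. In the opposite case it comes from Rolle's theorem, which is also the tool behind Mah\'e's proof. The first argument alone gives a short proof for smooth surfaces.

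For rational singularities we make the criterion explicit. In Definition \ref{parity} we construct, from the dual graph, finitely many cycles on the minimal resolution. The \emph{parity condition} asks that their multiplicities modulo $2$ distinguish certain real sectors.

\begin{The}\label{B}
Suppose that the real singular points of $X$ are rational. Then $X$ is Pierce--Birkhoff if and only if each of them satisfies the parity condition.
\end{The}

For instance, the real rational double points which satisfy the condition are those of the form $x^2+y^2=\pm z^{n+1}$ (Corollary \ref{ADE}). Our last result shows that Theorem \ref{B} has no analogue for general singularities, and that the tangent data used by Marshall do not suffice for surfaces.

\begin{The}\label{C}
\begin{enumerate}
\item[(i)] The cone over a smooth projective curve is Pierce--Birkhoff.
\item[(ii)] There is a surface in $\R^3$ on which the property fails at a point whose tangent cone is the cone over a smooth curve.
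\item[(iii)] For every $k$ there is a surface in $\R^3$ which is not Pierce--Birkhoff and whose real locus is the graph of a $C^k$ function on $\R^2$.
\end{enumerate}
\end{The}

We give no criterion for non-isolated singularities, and we make no claim in dimension three or more.

Section \ref{Sec2} recalls separating ideals and relates them to cells. Section \ref{Sec3} contains the facts on surface singularities that we use, and fixes notation. The three theorems are proved in Section \ref{Sec4}, except for four lemmas whose proofs are postponed to Section \ref{Sec5}.

\section{Separating ideals}\label{Sec2}

We refer to \cite[Chapter 7]{BCR} for the real spectrum $\Sper A$ of a finitely generated $\R$-algebra. A semialgebraic set $U\subset X(\R)$ corresponds to a constructible set $\widetilde U\subset\Sper A$, and this correspondence preserves open sets, closed sets and connected components. An intersection of constructible sets is called \emph{pro-constructible}. Such a set is compact in the constructible topology, and its closure consists of the specializations of its points.

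\begin{Lem}\label{comp}
Let $S$ be the intersection of a filtered decreasing family of pro-constructible sets $S_\lambda$. If $S$ is disconnected, then some $S_\lambda$ is the disjoint union of two relatively open sets which both meet $S$. In particular, $S$ is connected if all the $S_\lambda$ are.
\end{Lem}

An ideal $I$ is \emph{$\alpha$-convex} if $|f(\alpha)|\leq|g(\alpha)|$ and $g\in I$ imply $f\in I$. The $\alpha$-convex ideals are totally ordered by inclusion, and the radical of a proper one is an $\alpha$-convex prime. The \emph{separating ideal} $\langle\alpha,\beta\rangle$ is generated by the $f\in A$ with $f(\alpha)\geq0\geq f(\beta)$. For a piecewise polynomial function $t$, we write $t_\alpha$ for a polynomial which represents $t$ on a piece $P$ with $\alpha\in\widetilde P$.

\begin{The}[Madden \cite{Mad}]\label{Madden}
The ideal $\langle\alpha,\beta\rangle$ is convex for both $\alpha$ and $\beta$. A piecewise polynomial function $t$ is sup-inf definable if and only if $t_\alpha-t_\beta\in\langle\alpha,\beta\rangle$ for all $\alpha,\beta\in\Sper A$.
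\end{The}

\begin{Defi}
The \emph{cell} of a proper $\alpha$-convex ideal $I$ is
\[C(\alpha,I)=\{\gamma\in\Sper A\ |\ f(\gamma)>0\mbox{ for all }f\in A\setminus I\mbox{ with }f(\alpha)>0\}.\]
\end{Defi}

Let $\beta,\gamma\in C(\alpha,I)$. Then $\supp\gamma\subset I$ and $\langle\beta,\gamma\rangle\subset I$. If $f\notin I$ and $g\in I$, the elements $f\pm g$ have the sign of $f$ at $\alpha$, hence at $\gamma$. So $|g(\gamma)|<|f(\gamma)|$, and $I$ is $\gamma$-convex.

The use of connected sets in this problem, and the sufficiency in the next statement, are due to Lucas, Madden, Schaub and Spivakovsky \cite{LMSS1}.

\begin{Pro}\label{cells}
The variety $X$ is Pierce--Birkhoff if and only if all cells are connected. Moreover, suppose that a disconnected cell $C(\alpha,I)$ is defined by inequalities $f>0$ with $f\notin I$ and $\deg f\leq c$. Then some piecewise polynomial function of degree at most $c$ is not sup-inf definable.
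\end{Pro}

{\em Proof.} Suppose that the cells are connected. Take $\alpha,\beta$ with $I=\langle\alpha,\beta\rangle$ proper, so that both lie in $C=C(\alpha,I)$. If two pieces of $t$ meet at $\gamma\in C$, their polynomials differ by an element of $\supp\gamma\subset I$. Thus the class of $t_\gamma$ modulo $I$ partitions $C$ into finitely many closed sets. This class is therefore constant, and Theorem \ref{Madden} applies.

Suppose now that $C(\alpha,I)$ is disconnected. By Lemma \ref{comp}, finitely many of its defining inequalities give a set $U=\{f_1>0,\ldots,f_s>0\}$ such that two points $\beta,\gamma$ of the cell lie in different components of $\widetilde U$. Let $t=\min f_i$ on the component of $U$ corresponding to $\beta$, and $t=0$ elsewhere. This function is continuous and piecewise polynomial. We have $t_\beta-t_\gamma=f_i$ for some $i$, and $f_i\notin I\supset\langle\beta,\gamma\rangle$.\hfill$\Box$

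\section{Isolated surface singularities}\label{Sec3}

From now on $A$ is a reduced finitely generated $\R$-algebra of pure dimension two, and $X=\Spec A$ has finitely many singular points. If $\p$ is a prime of height one, $A_\p$ is then a discrete valuation ring. By the Baer--Krull theorem, a point $\gamma$ with support $\p$ has exactly two proper generizations $\gamma_+,\gamma_-$, and a uniformizer of $A_\p$ has opposite signs on them.

\begin{Lem}\label{height}
If $\sqrt I$ is not maximal, then $C(\alpha,I)$ is connected.
\end{Lem}

{\em Proof.} Let $\gamma$ be the specialization of $\alpha$ with support $\p=\sqrt I$. Every point of the cell specializes to $\gamma$, so we may assume that $\p$ has height one. The only disconnected subset of $\{\gamma,\gamma_+,\gamma_-\}$ is $\{\gamma_+,\gamma_-\}$. If the cell contains these two points, then $I$ contains every element of order one along $\p$. These elements generate $\p$, so $I=\p$ and the cell contains $\gamma$.\hfill$\Box$

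\subsection{Rational singularities}
For a connected exceptional curve $S$ on a smooth surface, we denote by $Z(S)$ its fundamental cycle. Curves and cycles are considered over $\mathbb C$. We use the following results.
\begin{enumerate}
\item[(R1)] The blow-up of an integrally closed $\m$-primary ideal of a rational singularity is normal and has only rational singularities (\cite[Theorem 7.1 and Proposition 1.2]{Li}).
\item[(R2)] If $Y$ is a resolution of a rational singular point $q$, with exceptional curve $S$, then $S$ is a normal crossing tree of smooth rational curves and $\m_q\OO_Y=\OO_Y(-Z(S))$ (see \cite{Ar}).
\item[(R3)] A proper birational morphism from a smooth surface $Y$ is either an isomorphism above a given smooth point $q$, or makes $\m_q\OO_Y$ invertible.
\end{enumerate}

\subsection{Definitions and notations}
Let $o\in X(\R)$ have maximal ideal $\m$. We say that $\alpha\neq o$ is \emph{centered} at $o$ if it specializes to $o$. At such a point, we write $f=O(g)$ if $|f|\leq K|g|$ for some real $K$, and $f\ll g$ if $|f|<\varepsilon|g|$ for all real $\varepsilon>0$.

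Set $I_1=\m$. Suppose that an $\m$-primary $\alpha$-convex ideal $I_j$ has been defined. Let $g_j$ be the largest at $\alpha$ among finitely many generators of $I_j$ and their opposites. Then $g_j(\alpha)>0$ and $I_j=\{f\ |\ f=O(g_j)\}$. We put
\[I_{j+1}=\{f\in A\ |\ f\ll g_j\mbox{ at }\alpha\}.\]
This ideal is convex and contains $\m I_j$. It has codimension one in $I_j$, being the kernel of the standard part of $f/g_j$. Hence the $I_j$ are all the $\m$-primary $\alpha$-convex ideals. They are integrally closed, because an element integral over $I_j$ is $O(g_j)$.

We write $C_j=C_j(\alpha)=C(\alpha,I_j)$. The cell $C_1$ consists of $o$ and its generizations, so it is connected. It is defined by the inequalities $\varepsilon\pm x_i>0$, where the $x_i$ are affine coordinates centered at $o$.

Call $x\in\m$ \emph{admissible} if $A_\m/(x)$ is one-dimensional and generically reduced. A general linear form is admissible by Bertini's theorem. For such an $x$, let $B$ be the reduction of $A_\m/(x)$, let $\overline B$ be its normalization, and put $\delta(x)=\dim_\R\overline B/B$. Let $J(x)$ be the ideal generated by the elements $Dy$, where $y\in A$ and $D$ is an $\R$-derivation of $A$ with $Dx=0$.

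The function $x$ is constant on each irreducible component of its critical locus. Since the fibre $x=0$ is generically reduced, $x$ is a smooth morphism on a punctured neighbourhood of $o$. Consequently $J(x)A_\m$ contains a power of $\m$.

\begin{Defi}\label{inv}
Choose admissible affine coordinates $x_1,\ldots,x_N$ centered at $o$. We set $\delta_o=\max_i\delta(x_i)$, and we let $M_o$ be an integer such that $\m^{M_o}\subset J(x_i)A_\m$ for all $i$.
\end{Defi}

For a hypersurface $f(x,y,z)=0$, the derivation $f_z\partial_y-f_y\partial_z$ shows that $J(x)$ contains $f_y$ and $f_z$.

\section{The Pierce--Birkhoff problem at an isolated singularity}\label{Sec4}

By Proposition \ref{cells} and Lemma \ref{height}, the surface $X$ is Pierce--Birkhoff if and only if the cells $C_j(\alpha)$ are connected, for all $\alpha$ centered at real points. We first describe how $C_{j+1}$ is cut out of $C_j$. We then give two conditions on $I_j$ under which connectedness is preserved, and we bound the ideals which satisfy neither. This proves Theorem \ref{A}. For rational singularities we compute the cells on a resolution. The section ends with the examples of Theorem \ref{C}.

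\subsection{Description of the cells}
Fix $\alpha$ centered at $o$. Let $W\subset I_j$ be a finite-dimensional vector space which generates $I_j$. The elements of $W\setminus I_{j+1}$ which are positive at $\alpha$ form an open half-space $W^+$.

\begin{Lem}\label{step}
For every dense subset $\Omega\subset W^+$ we have
\begin{align*}
C_{j+1}&=\{\gamma\in C_j\ |\ F(\gamma)>0\mbox{ for all }F\in\Omega\}\\
&=\{\gamma\in C_j\ |\ g_j(\gamma)>0\mbox{ and }h\ll g_j\mbox{ at }\gamma\mbox{ for all }h\in I_{j+1}\}.
\end{align*}
\end{Lem}

{\em Proof.} The elements of $I_j\setminus I_{j+1}$ which are positive at $\alpha$ are the $\lambda g_j+h$ with $\lambda>0$ and $h\in I_{j+1}$. This gives the second description.

Let $\gamma\in C_j$ be such that all elements of $\Omega$ are positive at $\gamma$. Then so are all elements of $W^+$, which is the convex hull of $\Omega$. Fix $g\in W^+$. At $\gamma$ we have $h\ll g$ for $h\in W\cap I_{j+1}$, and hence $h=O(g)$ for $h\in W$. Since $I_{j+1}=(W\cap I_{j+1})+\m W$, all its elements are $\ll g$ at $\gamma$. Thus $\gamma\in C_{j+1}$. The other inclusion is clear.\hfill$\Box$

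\medskip

A zero $\gamma\in\Sper A$ of $F$ is called \emph{simple} if $\p=\supp\gamma$ has height one and $F$ is a uniformizer of $A_\p$.

\begin{Lem}\label{cut}
Let $S$ be a connected pro-constructible set, and let $\Omega\subset A$. Suppose that each $F\in\Omega$ has at most one zero on $S$, and that this zero is simple. Then the subset of $S$ on which all $F\in\Omega$ are positive is connected or empty.
\end{Lem}

\subsection{Connectedness of deep cells}
Let $x\in\m\setminus I_2$ be admissible. After changing its sign, $x$ is positive on $C_2$. We put
\[n_j=\dim_\R A/(I_j+(x)).\]
This is the number of elements of the Ap\'ery set of the semigroup of values of $\alpha$, with respect to the value of $x$, which lie below the value of $g_j$. The following estimate is proved in Section \ref{Sec5}.

\begin{Lem}\label{count}
For $F$ in a dense subset of $W$, the zeros $\gamma$ of $F$ on $C_j\cap\{x>0\}$ have supports of height one and satisfy
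\[n_j\sum_\gamma\ord_{\supp\gamma}(F)\leq n_j+\delta(x).\]
\end{Lem}

\begin{Pro}\label{safe}
Let $j\geq2$ and suppose that $C_j$ is connected. Then $C_{j+1}$ is connected in each of the following cases:
\begin{enumerate}
\item[(i)] $n_j>\delta(x)$;
\item[(ii)] there is a derivation $D$ with $Dx=0$ and $D(I_j)\not\subset I_j$.
\end{enumerate}
\end{Pro}

{\em Proof.} By Lemmas \ref{step} and \ref{cut}, it suffices to show that a general $F\in W$ has at most one zero on $C_j$, and that this zero is simple. In case (i) this follows from Lemma \ref{count}.

In case (ii), enlarge $W$ so that $D(W)\not\subset I_j$. A general $F\in W$ then satisfies $DF\notin I_j$, so $DF$ does not vanish on $C_j$. Let $U$ be the intersection of $\{x>0,\ DF\neq0\}\subset X(\R)$ with a small ball around $o$. The fibres of $x$ on $U$ are smooth curves, and $D$ is a nowhere vanishing vector field along them. Therefore $F$ is strictly monotone on each connected component of a fibre.

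By Hardt's theorem (\cite[Section 9.3]{BCR}), for small $\varepsilon$ the map $x$ is a trivial fibration of the pair $(U,U\cap\{F=0\})$ above $(0,\varepsilon)$. Hence each component of $U\cap\{x<\varepsilon\}$ meets $\{F=0\}$ in at most one arc, which $x$ maps homeomorphically onto $(0,\varepsilon)$. The connected set $C_j$ lies in the tilde of one component, and the tilde of the arc has only one point at which $x$ is infinitesimal. So $F$ has at most one zero on $C_j$. Its support $\p$ has height one, and $F\notin\p^2A_\p$ because $DF\notin\p$.\hfill$\Box$

\medskip

In particular we recover the known result for smooth points.

\begin{Cor}[\cite{Wa}, \cite{LMSS2}]\label{smooth}
If $o$ is a smooth point, all the cells $C_j(\alpha)$ are connected.
\end{Cor}

{\em Proof.} Here $x$ is a local coordinate, so $\delta(x)=0$ and $C_1\cap\{x>0\}$ is connected. Lemmas \ref{step}, \ref{cut} and \ref{count}, applied to this set, show that $C_2$ is connected. For $j\geq2$ we use Proposition \ref{safe}(i).\hfill$\Box$

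\begin{Lem}\label{bound}
Let $x$ be one of the coordinates of Definition \ref{inv}, with $x\notin I_2$. If $I_j$ satisfies neither (i) nor (ii) of Proposition \ref{safe}, then $\m^{c_o}\subset I_j$.
\end{Lem}

We can now prove the general criterion.

\medskip

{\em Proof of Theorem \ref{A}.} Clearly (i) implies (ii).

Assume (ii), and let $\m^c\subset I_j$. For $i\leq j$, the ideal $I_i$ is generated by its elements of degree at most $c$. By Lemma \ref{step}, the cell $C_{j+1}$ is defined by inequalities $f>0$ with $f\notin I_{j+1}$ and $\deg f\leq c$. It is connected by Proposition \ref{cells}. This proves (iii).

Assume (iii), and suppose that some cell is disconnected. By Lemma \ref{height} and Corollary \ref{smooth}, it is of the form $C_{j+1}(\alpha)$, with $\alpha$ centered at a singular point. Choose $j$ minimal. Then $\m^c\not\subset I_j$ by (iii), and in particular $j\geq2$. One of the coordinates $x_i$ lies outside $I_2$. Lemma \ref{bound} and Proposition \ref{safe} now show that $C_{j+1}$ is connected, a contradiction. Hence (i) holds.

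It remains to give the algorithm. The singular points and an integer $c$ as in the statement can be computed. Fix a real singular point $o$, and let $V\subset A$ be the space of polynomials of degree at most $c$. For a basis $g_0=1,g_1,\ldots,g_j,h_1,\ldots,h_s$ of $V$, with $j\geq1$, put
\[U_\varepsilon=\{g_j>0,\ \ |g_{i+1}|<\varepsilon g_i\ (0\leq i<j),\ \ |h_l|<\varepsilon g_j\ (1\leq l\leq s)\}\subset X(\R).\]
Call the basis \emph{relevant} if every $U_\varepsilon$ is non-empty and the span of $g_j,h_1,\ldots,h_s$ contains the monomials of degree $c$ centered at $o$.

By Lemma \ref{step}, each cell in (iii) equals $\bigcap_\varepsilon\widetilde U_\varepsilon$ for a relevant basis. Conversely, let $\alpha$ belong to this intersection for a relevant basis. Then $\alpha$ is centered at $o$, the elements of $\m^c$ are $O(g_j)$, and those of $\m^{c+1}$ are $\ll g_j$. Since $A=V+\m^{c+1}$, we get $g_i\in I_i\setminus I_{i+1}$ for $i\leq j$. So the intersection is one of the cells in (iii).

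By compactness and Lemma \ref{comp}, this cell is connected if and only if, for every $\varepsilon>0$, some $U_{\varepsilon'}$ lies in a single connected component of $U_\varepsilon$. In a semialgebraic family, the relation of lying in the same component of a fibre is semialgebraic and can be computed (see \cite{BPR}). Thus (iii) is equivalent to a computable first-order sentence about $\R$, which Tarski's algorithm decides.\hfill$\Box$

\subsection{The case of rational singularities}
Let $o$ be a real rational singular point. Let $Y$ be its minimal resolution, which is defined over $\R$, and let $E$ be the exceptional curve.

Given $p\in E(\R)$, put $Z_1=Z(E)$. Once $Z_i$ is defined, let $S_i$ be the connected component containing $p$ of the union of $\{p\}$ with the components $E'$ of $E$ such that $Z_i\cdot E'=0$. Put $T_i=S_1\cap\cdots\cap S_i$. If $T_i=\{p\}$ we stop. Otherwise we set
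\[Z_{i+1}=Z_i+Z(S_i).\]
These cycles depend only on which components of $E$ pass through $p$. We will see that the construction always stops.

Let $\mathcal N$ be a small regular neighbourhood of $T_i(\R)$ in $Y(\R)$, compatible with $E(\R)$. It is connected, because $T_i$ is a point or a tree of rational curves. We call the connected components of $\mathcal N\setminus E$ the \emph{sectors} along $T_i$.

\begin{Defi}\label{parity}
Two sectors along $T_i$ are \emph{equivalent} if a general path in $\mathcal N$ from one to the other meets each of the cycles $Z_1,\ldots,Z_i$ with even total multiplicity. The point $o$ satisfies the \emph{parity condition} if, for all $p$ and $i$, distinct sectors along $T_i$ are never equivalent.
\end{Defi}

{\em Proof of Theorem \ref{B}.} We show that the parity condition holds at $o$ if and only if all cells centered at $o$ are connected.

Let $\alpha$ be centered at $o$, and let $p\in E(\R)$ be its center on $Y$. Let $X_j$ be the blow-up of $I_j$, and let $q_j$ be the center of $\alpha$ on it. By (R1), $X_j$ is normal with rational singularities above $o$. In the chart $A[I_j/g_j]$, the ideal of $q_j$ is generated by $\m$ and $I_{j+1}/g_j$. Since $\m g_j\subset I_{j+1}$, we obtain
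\begin{equation}\label{next}
I_{j+1}\OO_{X_j}=I_j\,\m_{q_j}.
\end{equation}
By Lemma \ref{step}, $C_{j+1}$ consists of the points $\gamma$ which, for every $i\leq j$, have center $q_i$ on $X_i$ and satisfy $g_i(\gamma)>0$.

\smallskip

(a) \emph{The cells visible on $Y$.} We claim that $I_i\OO_Y=\OO_Y(-Z_i)$ as long as $Z_i$ is defined. For $i=1$ this is (R2). If it holds for $i$, then $Y\to X_i$ contracts exactly the curves orthogonal to $Z_i$. As $X_i$ is normal, the fibre above $q_i$ is $S_i$. The claim for $i+1$ follows from (\ref{next}) and (R2).

Suppose that a component $E'$ were contained in every $T_i$. Then $\ord_{E'}g_i$ would be strictly increasing, and $f/g_i$ would be a non-zero constant on $E'$ for all $f\in I_i\setminus I_{i+1}$. Every rational function of order zero would then be constant on $E'$, which is absurd. So the construction stops.

Near $T_i$ the divisor of $g_l$ is $Z_l$, for $l\leq i$. Hence two sectors are equivalent exactly when $g_1,\ldots,g_i$ have the same signs on them. The points of $\Sper A$ which lie in a given sector and have their center in $T_i$ form a non-empty connected set, as one sees by shrinking $\mathcal N$ and applying Lemma \ref{comp}. So the components of $C_{i+1}$ correspond to the sectors in one equivalence class. Every class arises in this way, because all points of $T_i(\R)$ give the same $Z_1,\ldots,Z_i$ and the same $T_i$. Therefore the parity condition is equivalent to the connectedness of these cells.

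\smallskip

(b) \emph{The remaining cells.} Assume the parity condition. We prove the following by induction on $j$, starting from the index at which $T_j=\{p\}$. There is a surface $Y_j$, obtained from $Y$ by blowing up real points, on which $\alpha$ has a center $p_j$, such that:
\begin{itemize}
\item the ideals $I_1,\ldots,I_j$ are invertible on $Y_j$;
\item $C_{j+1}$ consists of the points with center $p_j$ at which $g_1,\ldots,g_j$ are positive;
\item the signs of $g_1,\ldots,g_j$ distinguish the sectors cut out at $p_j$ by the total exceptional curve.
\end{itemize}
The last two properties imply that $C_{j+1}$ is connected. The initial case follows from (a).

If $\m_{q_j}\OO_{Y_j}$ is invertible, then so is $I_{j+1}\OO_{Y_j}$ by (\ref{next}). All points with center $p_j$ then have center $q_{j+1}$ on $X_{j+1}$, and we take $Y_{j+1}=Y_j$.

Otherwise, by (R2) and (R3), the morphism $Y_j\to X_j$ is an isomorphism above $q_j$, and $I_{j+1}\OO_{Y_j}=I_j\m_{p_j}$. Let $Y_{j+1}$ be the blow-up of $p_j$. Its new exceptional line embeds in $X_{j+1}$, which gives the second property. The function $g_{j+1}/g_j$ is a local equation of this line at $p_{j+1}$. A sector at $p_{j+1}$ is determined by its side of the line and by the sector at $p_j$ into which it maps. This gives the third property.\hfill$\Box$

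\begin{Cor}\label{ADE}
A real rational double point satisfies the parity condition if and only if it has type $A_1$, or has type $A_n$ and conjugation reverses the chain of exceptional curves. These are the singularities $x^2+y^2=\pm z^{n+1}$.
\end{Cor}

{\em Proof.} In the cases listed, $E(\R)$ is empty, a point, or one circle. There are at most two sectors along each $T_i$, and the reduced cycle $Z_1$ distinguishes them.

Suppose that the type is $A_n$ with $n\geq2$, and that conjugation preserves each component. Take for $p$ a node of $E$. Then $T_1$ is the chain without its two end curves, or the point $p$ if $n=2$. There are four sectors along $T_1$, and one cycle cannot distinguish them.

In types $D$ and $E$, the unique component $E'$ with $Z_1\cdot E'<0$ has multiplicity $2$ in $Z_1$. It has real points, since conjugation preserves it and at least one of its neighbours. At a general point of $E'(\R)$ the two sectors are equivalent.\hfill$\Box$

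\subsection{Examples}
We now prove Theorem \ref{C}.

\medskip

{\em Proof of (i).} Let $\alpha$ be centered at the vertex. Choose linear forms $x,y$ such that $x(\alpha)>0$ and $x$, $s=y/x$ are local coordinates at the center of $\alpha$ on the blow-up of the vertex. The cell $C_2$ is the germ of the half-plane $x>0$. On it, a form of degree $d$ equals $x^d\varphi(s)$, where $\varphi$ is a Nash germ. Fix $k\geq2$.

If $y\in I_k$, then $I_k$ contains the ideal $\p$ of the line $s=0$, whose elements are $O(y)$. So $I_k=\p+(x^k)$. The cell $C_k$ is the intersection of the tildes of the connected sets $\{0<x<\varepsilon,\ |s|<\varepsilon x^{k-2}\}$, and it is connected.

If $y\notin I_k$, we may assume that $s>0$ on $C_k$. Let $L$ be the real closure of $\R(s)$, with $s$ positive and infinitesimal. Then $C_k$ lies in a copy $\Phi$ of $\Sper L[x]$. We show by induction on $j\geq2$ that $C_j\cap\Phi$ is an intersection of tildes of intervals of $L_{>0}$. This is clear for $j=2$.

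If $I_j$ is homogeneous, we take $g_j$ among homogeneous generators $h$ of $I_j$. By Lemma \ref{step}, the next cell is given by $g_j>0$ and by conditions $|h/g_j-a_h|<\varepsilon$, with $a_h\in\R$. These define intervals, because $g_j$ and $h/g_j$ are monomials in $x$ over $L$.

If $I_j$ is not homogeneous, it is not stable under the Euler derivation, which acts on $\Phi$ as $x\partial_x$. Taking $W$ large enough, we have $x\partial_xF\notin I_j$ for general $F\in W$. By compactness, $\partial_xF$ has no zero on some interval whose tilde contains $C_j\cap\Phi$. So $F>0$ cuts out a subinterval, and Lemma \ref{step} completes the induction. Hence $C_k$ is connected.\hfill$\Box$

\medskip

{\em Proof of (ii) and (iii).} For $r\geq1$ put $n=r+2$, and consider the surface
\[X^{(r)}:\quad z\,(x^{2n}+y^{2n}+z^{2n})=y^r(y^n-x^{n+1})(y^n-2x^{n+1}).\]
The left side is strictly increasing in $z$. So the real locus is the graph of a function $z(x,y)$, which is analytic away from the origin. In polar coordinates $(\rho,\theta)$, the implicit function theorem gives $z=\rho^r\zeta(\rho,\theta)$ with $\zeta$ analytic up to $\rho=0$. Hence $z$ is of class $C^{r-1}$.

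For $r=1$ the tangent cone is $z(x^{2n}+y^{2n}+z^{2n})=y^{2n+1}$. A singular point of this projective curve would satisfy $xz=0$. There is none with $z=0$, and there is none with $x=0$ because $T^{2n+1}+T-1$ has simple roots. So the curve is smooth.

Let $t=z$ where $y^n\geq2x^{n+1}$, and $t=0$ elsewhere. This function is continuous and piecewise linear. We show that it is not sup-inf definable in any neighbourhood of the origin. Consider the arcs on the surface given by
\[x=\tau^n,\qquad y=a\tau^{n+1},\qquad\tau>0,\]
where $a>0$. Call $\alpha$ the arc with $a^n=5/2$, and $\beta$ the arc with $a^n=1/2$. Then $t=z$ on $\alpha$ and $t=0$ on $\beta$. On both arcs we have
\[z=\tfrac34x^2y^r(1+o(1)).\]
The order of $z$ in $\tau$ is $e=2n+r(n+1)<n(n+1)$.

If $t=\max_i\min_jf_{ij}$, then some $f=f_{ij}$ satisfies $f\geq z$ on $\alpha$ and $f\leq0$ on $\beta$, for small $\tau$. Put $P(x,y)=f(x,y,\frac34x^2y^r)$. On both arcs, $f=P+o(\tau^e)$. The monomials $x^iy^j$ of order less than $n(n+1)$ have pairwise distinct orders. Since $f\geq z$ on $\alpha$, the polynomial $P$ has a unique monomial of least order, this order is at most $e$, and its coefficient is positive. It follows that $f>0$ on $\beta$, a contradiction.

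Taking $r=1$ proves (ii), and taking $r=k+1$ proves (iii).\hfill$\Box$

\begin{Rem}
At the origin, $X^{(1)}$ and its tangent cone are both resolved by one blow-up, with the same real exceptional curve and the same normal bundle. The Pierce--Birkhoff property holds for the cone and fails at the origin of $X^{(1)}$. So, without rationality, it cannot be read from the topology of a resolution.
\end{Rem}

\section{Technical results and proofs}\label{Sec5}

This section contains the proofs of the four lemmas stated above without proof.

\medskip

{\em Proof of Lemma \ref{comp}.} Write $S=P\sqcup Q$ with $P,Q$ non-empty and relatively open. They are also closed in $S$, hence quasi-compact. So $P=S\cap U$ and $Q=S\cap V$ with $U,V$ open and constructible. The constructible set $(U\cup V)\setminus(U\cap V)$ contains $S$. By compactness it contains some $S_\lambda$.\hfill$\Box$

\medskip

{\em Proof of Lemma \ref{cut}.} The hypothesis on $F$ passes to subsets of $S$. By induction and Lemma \ref{comp}, it is enough to treat $\Omega=\{F\}$. If $F$ has no zero on $S$, its sign is constant. Otherwise let $\gamma$ be the zero, and let $\gamma_+$ be its only generization at which $F>0$.

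Suppose that $S\cap\{F>0\}=P\sqcup Q$, with $P,Q$ non-empty and relatively open. We may assume that $\gamma_+\notin Q$. The set $Q$ is pro-constructible, so a point of $S$ in its closure is a specialization of a point of $Q$. At such a point $F\geq0$, and the point is not $\gamma$. Hence $F>0$ there, and the point belongs to $Q$. Thus $Q$ is open and closed in $S$, a contradiction.\hfill$\Box$

\medskip

{\em Proof of Lemma \ref{count}.} Write $I=I_j$, $n=n_j$ and $S=C_j\cap\{x>0\}$. Recall that $B$ is the reduction of $A_\m/(x)$. A general $F\in W$ generates the ideal $I\overline B$, and then $x,F$ is a system of parameters of $A_\m$. We compute its multiplicity $e(x,F)$ in two ways, by the associativity formula. Since $A_\m/(x)$ is generically reduced,
\begin{equation}\label{upper}
e(x,F)=\dim\overline B/I\overline B\leq\dim\overline B/B+\dim B/IB\leq\delta(x)+n.
\end{equation}
On the other hand,
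\begin{equation}\label{lower}
e(x,F)=\sum_\p\ord_\p(F)\,\dim A_\m/(\p+(x))\geq\sum_\p\ord_\p(F)\sum_vv(x).
\end{equation}
Here $\p$ runs over the primes of height one of $A_\m$ containing $F$, and $v$ runs over the order functions of the real branches of $A_\m/\p$.

A zero $\gamma\in S$ of $F$ is one of the two halves of such a branch $v$. Let $r$ be the number of classes modulo $v(x)$ met by $v(A\setminus I)$. Choose $f_1,\ldots,f_r\in A\setminus I$ of least order in each class. Given $f\notin I$, we can raise its order by subtracting a term $\lambda x^kf_i$, with $\lambda\in\R$ and $k\geq0$. The ideal $I$ is $\gamma$-convex and contains a power of $x$, so it contains all elements of sufficiently large order. Therefore $f_1,\ldots,f_r$ generate $A/I$ over $\R[x]$, and
\[n\leq r\leq v(x).\]
Suppose that both halves of the branch belong to $S$. Then $x$ and all elements of $A\setminus I$ have the same sign on both halves, so their orders are even. In this case $n\leq r\leq v(x)/2$.

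Thus each zero $\gamma\in S$ contributes at least $n\ord_{\supp\gamma}(F)$ to the right side of (\ref{lower}). Comparing with (\ref{upper}) gives the result.\hfill$\Box$

\medskip

{\em Proof of Lemma \ref{bound}.} Write $I=I_j$ and $n=n_j$. By assumption $1\leq n\leq\delta_o$, and $I$ is stable under every derivation $D$ with $Dx=0$. By Nakayama's lemma, $A/I$ is generated by $n$ elements over $\R[x]$. So for each $y\in A$, the Cayley--Hamilton theorem gives a monic polynomial $P\in\R[x][T]$ of degree $n$ with $P(y)\in I$.

We now use a classical computation from differential algebra (see \cite{Ri}). We claim that
\[P^{(i)}(y)\,(Dy)^{2i-1}\in I\qquad\mbox{for }1\leq i\leq n.\]
For $i=1$ this element is $D(P(y))$. If the claim holds for $i$, we apply $D$ and multiply by $Dy$ to obtain
\[P^{(i+1)}(y)(Dy)^{2i+1}+(2i-1)P^{(i)}(y)(Dy)^{2i-1}D^2y\in I.\]
The second term lies in $I$, which proves the claim for $i+1$. Taking $i=n$ gives $(Dy)^{2n-1}\in I$, and hence $(Dy)^{2\delta_o-1}\in I$.

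The ideal $J(x)$ is generated by finitely many elements of the form $Dy$. Let $u$ be one of largest absolute value at $\alpha$. Since $\m^{M_o}\subset J(x)A_\m$, every element of $\m^{M_o}$ is $O(u)$ at $\alpha$. So every element of $\m^{M_o(2\delta_o-1)}$ is $O(u^{2\delta_o-1})$, and belongs to $I$ by convexity.\hfill$\Box$

\end{document}
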